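\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\lk}{lk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fI}{\mathfrak{I}}
\newcommand{\fX}{\mathfrak{X}}

\begin{document}
\title[Projective dimension is not a lattice invariant]
{Bases Lift, but Projective Dimension is not a Lattice Invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 13D05, 20K99; Secondary 06E20, 13F55}
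\keywords{Free abelian groups, lifting bases, projective dimension,
von Neumann regular rings, monomial ideals}

\begin{abstract}
We give a short proof of Osofsky's theorem that, for $G$ free abelian,
every basis of $G/p^\nu G$ lifts up to units to a basis of $G$. The
proof treats all infinite ranks at once and shows that they need no
units. We then show that the application for which the theorem was
devised is false. There is a commutative von Neumann regular ring with a
set of idempotents which generates an ideal of projective dimension $2$
in the ring, and an ideal of projective dimension $3$ in its Boolean
algebra of idempotents. Thus R.~Wiegand's question has a negative answer.
\end{abstract}

\maketitle

\section{Introduction.}

In \cite{Osofsky}, Barbara Osofsky took up a problem posed by Roger
Wiegand some thirty years earlier. It can be put as follows.

\begin{quotation}
A set $\cE$ of idempotents in a commutative von Neumann regular ring $R$
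generates one ideal in $R$ and another in the Boolean algebra $\cB$ of
idempotents of $R$. Must $\pd_R(\cE R)=\pd_{\cB}(\cE\cB)$?
\end{quotation}

Her paper states two theorems. The first, which is its key result, lifts
bases of $G/p^\nu G$ to a free abelian group $G$. The second, which gives
the paper its title, asserts that Wiegand's equality always holds. Here
we give a much simpler proof of the first, in a slightly stronger form.
We do not reprove the second, because \emph{it is false}. We give a
counterexample instead.

The proof of the lifting theorem in \cite{Osofsky} has two stages: a
transfinite reduction to countable rank, and an infinite Gaussian
elimination whose rows must be shown to stabilize. Related results
include the stacked bases theorem of Cohen and Gluck \cite{CG}, and the
lifting of automorphisms of $G/pG$ in infinite rank, for which see
\cite{BF,BM} and the introduction of \cite{Tolstykh}. De Jong, Lieblich
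and Shin \cite[Theorem 5.1.2]{dJLS} lift invertible matrices of countably
infinite size along any surjection of rings, using elementary matrices
and block sums as we do. Our proof relies on none of these results, and
has neither a reduction to countable rank nor an elimination process.
It rests on the observation that one can pass between any two bases in
two steps, each of which leaves half of a basis in place. Such a step
lifts by Whitehead's lemma and the Eilenberg swindle. These two devices
are classical, and halving a basis is also familiar from the theory of
infinite linear groups (see \cite{Tolstykh}).

Wiegand's equality was already known for independent idempotents, by work
of Pierce \cite{Pierce67} and Osofsky, and when either dimension is at
most one, by Pierce \cite{Pierce76}; this history is told in
\cite{Osofsky}. Our dimensions $2$ and $3$ are therefore the smallest
possible. The counterexample combines two known constructions. One is
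Reisner's monomial ideal \cite{Reisner}, whose projective dimension
depends on the characteristic. The other is a product of one point
compactifications of discrete sets. Such products, with a point removed,
were considered by Wiegand, and more recently by Aoki
\cite[Section 2]{Aoki} and Schachner \cite{Schachner}. Our open sets
$U_\gamma$ occur in their \v{C}ech complexes, and our lower bound uses the
same kind of counting as Aoki's nonvanishing theorem. What we add is a
transfer of minimal resolutions of monomial ideals to these spaces.

Section~\ref{groups} proves the lifting theorem. Section~\ref{idem},
which is independent of it, gives the counterexample, identifies a false
step in \cite{Osofsky}, and shows that invariance does hold among
algebras over a fixed prime field.

\section{A lifting theorem for abelian groups}\label{groups}

Apart from its last sentence, the following is Theorem~1 of
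\cite{Osofsky}.

\begin{theorem}\label{lift}
Suppose $p$ is a prime, $\nu\ge1$, $G$ is a free abelian group, and
$\{\overline{b_\alpha}:\alpha\in\fI\}$ is a basis of $G/p^\nu G$ over
$\Z/p^\nu\Z$. Then $G$ has a basis $\{y_\alpha:\alpha\in\fI\}$ with
$\overline{y_\alpha}=u_\alpha\overline{b_\alpha}$ for suitable integers
$u_\alpha$ prime to $p$. If $G$ has infinite rank, every $u_\alpha$ may
be taken to be $1$.
\end{theorem}

The units cannot be omitted in finite rank, as the basis
$\{\overline2\}$ of $\Z/5\Z$ shows.

\subsection{Notation.}

An overline denotes reduction modulo $p^\nu$. A basis or automorphism of
$\overline G$ \emph{lifts} if it is the reduction of a basis or
automorphism of $G$. Products and direct sums of automorphisms which lift
again lift. We need two other remarks.

\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item If $H$ and $K$ are free, the automorphisms
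$\left(\begin{smallmatrix}1&0\\c&1\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}1&c\\0&1\end{smallmatrix}\right)$ of
$\overline H\oplus\overline K$ lift. Indeed, by freeness $c$ is the
reduction of a homomorphism, and a matrix of either shape is always
invertible.

\item A family in $\overline G$ which gives a basis of $G/pG$ is a basis
of $\overline G$. Indeed, its span $N$ satisfies
$\overline G=N+p\overline G=\dots=N+p^\nu\overline G=N$. Also, a relation
$\sum n_ig_i\in p^\nu G$ among representatives, with some $n_i$ not
divisible by $p^\nu$, would give a nontrivial relation modulo $p$ on
dividing by the largest power of $p$ common to the $n_i$.
\end{enumerate}

\subsection{Bases with a large common part.}

\begin{lemma}\label{half}
Let $G$ be free of infinite rank $\kappa$, and let $\fB$ and $\fC$ be
bases of $\overline G$ with $\kappa$ elements in common. If $\fC$ lifts,
so does $\fB$.
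\end{lemma}

\begin{proof}
Split $\fB\cap\fC$ into two sets of cardinality $\kappa$, and let $\fD$
be one of them. Both $\fC\setminus\fD$ and $\fB\setminus\fD$ have
cardinality $\kappa$, so some automorphism $\theta$ of $\overline G$
carries $\fC$ onto $\fB$ and fixes each element of $\fD$. It suffices to
lift $\theta$.

A lifting of $\fC$ gives $G=H\oplus K$, with $\overline H$ spanned by
$\fC\setminus\fD$ and $\overline K$ by $\fD$. Then
\[
\theta=\begin{pmatrix}a&0\\c&1\end{pmatrix}
=\begin{pmatrix}a&0\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\c&1\end{pmatrix}
\]
with $a$ an automorphism of $\overline H$. The second factor lifts by
(a). Since $H$ and $K$ both have rank $\kappa$, we may identify $K$ with
$H\oplus H\oplus\cdots$. The first factor becomes
$a\oplus1\oplus1\oplus\cdots$, which is the product
\[
\bigl((a\oplus a^{-1})\oplus(a\oplus a^{-1})\oplus\cdots\bigr)
\bigl(1\oplus(a\oplus a^{-1})\oplus(a\oplus a^{-1})\oplus\cdots\bigr).
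\]
Finally, $a\oplus a^{-1}$ lifts by (a) and Whitehead's identity
\[
\begin{pmatrix}a&0\\0&a^{-1}\end{pmatrix}=
\begin{pmatrix}1&a\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\-a^{-1}&1\end{pmatrix}
\begin{pmatrix}1&a\\0&1\end{pmatrix}
\begin{pmatrix}0&-1\\1&0\end{pmatrix},
\]
whose last factor is already invertible over $\Z$.
\end{proof}

\subsection{The proof of Theorem~\ref{lift}.}

\begin{proof}
Suppose $G$ has infinite rank $\kappa$. Let $\fB$ be the given basis, and
let $\fX$ be the reduction of any basis of $G$. Split $\fB$ into two sets
$\fB_1$, $\fB_2$ of cardinality $\kappa$. The quotient of the vector
space $G/pG$ by the span of $\fB_1$ has dimension $\kappa$ and is spanned
by the image of $\fX$. Choose $\fX_1\subseteq\fX$ mapping bijectively to
a basis of this quotient. By (b), $\fC=\fB_1\cup\fX_1$ is a basis of
$\overline G$. It shares $\kappa$ elements with $\fX$ and $\kappa$
elements with $\fB$. Since $\fX$ lifts, Lemma~\ref{half} shows that
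$\fC$ lifts, and then that $\fB$ lifts.

Suppose $G=\Z^r$, and let $\mathbf A$ be an integer matrix whose columns
represent the $\overline{b_\alpha}$. The Euclidean algorithm on rows
gives $\mathbf A=\mathbf{PT}$ with $\mathbf P\in GL_r(\Z)$ and
$\mathbf T$ upper triangular. As $\det\mathbf A$ is prime to $p$, the
diagonal entries of $\mathbf T$ have inverses $u_\alpha$ modulo $p^\nu$.
Let $\mathbf U$ be the diagonal matrix of the $u_\alpha$, and obtain
$\mathbf T'$ from $\mathbf{TU}$ by changing its diagonal entries to $1$.
Then $\mathbf{PT}'\in GL_r(\Z)$ and
$\mathbf{PT}'\equiv\mathbf{AU}\pmod{p^\nu}$. Take the $y_\alpha$ to be
the columns of $\mathbf{PT}'$.
\end{proof}

It follows that every decomposition $\overline G=\bigoplus_jM_j$ lifts to
$G$. In each $M_j$ choose elements giving a basis of $M_j/pM_j$. Together
they form a basis of $\overline G$ by (b), and we group the resulting
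$y_\alpha$ according to $j$.

\section{Ideals generated by idempotents}\label{idem}

\subsection{Definitions and notation.}\label{notation}

Fix $n\ge1$. For $1\le i\le n$, let $D_i$ be a discrete set of
cardinality $\aleph_{i-1}$, with one point compactification
$D_i\cup\{\infty\}$. Put
\[
X=\prod_{i=1}^n\bigl(D_i\cup\{\infty\}\bigr),\qquad
D=\prod_{i=1}^nD_i,\qquad \tau(x)=\{i:x_i=\infty\}\quad(x\in X).
\]
The space $X$ is compact and has a base of compact open sets. Each
$x\in D$ is isolated, and $\delta_x$ denotes its characteristic function.
A \emph{line in direction $i$} is a subset of $D$ obtained by fixing all
coordinates but the $i$th.

For a field $k$, let $C(X,k)$ be the ring of locally constant functions
$X\to k$. It is von Neumann regular, since inverting the nonzero values
of $f$ gives a $g$ with $fgf=f$. Its idempotents are the characteristic
functions of the compact open sets. Hence its Boolean algebra of
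idempotents is isomorphic to $C(X,\F_2)$, whatever $k$ is.

Let $\Delta$ be a simplicial complex on $\{1,\dots,n\}$; we count
$\emptyset$ as a face. For $\gamma\in\Delta$, define open sets
\[
U_\gamma=\{x:\tau(x)\subseteq\gamma\},\qquad
U=\bigcup_{\gamma\in\Delta}U_\gamma=\{x:\tau(x)\in\Delta\}.
\]
Let $P_\gamma$ and $J$ be the ideals of $C(X,k)$ consisting of the
functions which vanish outside $U_\gamma$ and $U$ respectively. Thus
$P_\gamma\subseteq P_\eta\subseteq J$ for faces $\gamma\subseteq\eta$,
and $\delta_x\in P_\gamma$ for all $x\in D$. Let $\cE$ be the set of
characteristic functions of the compact open subsets of $U$. It spans $J$
over $k$.

Until Theorem~\ref{answer}, $R$ denotes any subring with
\[
k+J\subseteq R\subseteq C(X,k),
\]
so that $J=\cE R$. The main case is $R=C(X,k)$. We allow smaller rings
because \cite{Osofsky} uses $\cB$ both for the algebra of all idempotents
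and for the subalgebra generated by $\cE\cup\{1\}$, and we wish to cover
both.

\subsection{Elementary properties of the $P_\gamma$.}

\begin{lemma}\label{proj}
Each $P_\gamma$ is a projective $R$-module.
\end{lemma}

\begin{proof}
Fixing the coordinates outside $\gamma$ partitions $U_\gamma$ into
compact open sets. Let $e_t\in\cE$ be their characteristic functions. The
support of an element of $P_\gamma$ is compact, so it meets only finitely
many of these sets. Also $e_tC(X,k)=e_tR$, because $J\subseteq R$. Hence
$P_\gamma=\bigoplus_te_tR$.
\end{proof}

The sizes of the $D_i$ enter only through the next lemma, which goes back
to Sierpi\'nski and Kuratowski; see \cite{Kuratowski}.

\begin{lemma}\label{count}
For each $i$, let $Z_i\subseteq D$ meet every line in direction $i$ in a
finite set. Then $Z_1\cup\dots\cup Z_n\ne D$.
\end{lemma}

\begin{proof}
For $n=1$ this says that $D_1$ is infinite. For $n>1$ there are
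$\aleph_{n-2}$ lines in direction $n$, so $|Z_n|\le\aleph_{n-2}<|D_n|$.
Thus $Z_n$ misses some slice of $D$ on which $x_n$ is constant. Apply
induction to that slice.
\end{proof}

\begin{lemma}\label{kill}
Let $\varphi_j:P_{\eta_j}\to P_\gamma$ be finitely many
$R$-homomorphisms, where $\gamma\subsetneq\eta_j\in\Delta$. Then there is
an $x\in D$ with $\varphi_j(\delta_x)=0$ for all $j$.
\end{lemma}

\begin{proof}
Choose $i(j)\in\eta_j\setminus\gamma$, and let $\ell$ be a line in
direction $i(j)$. Its closure has one further point $y$, with
$\tau(y)=\{i(j)\}$, and is a compact open subset of $U_{\eta_j}$. Let
$e\in P_{\eta_j}$ be the characteristic function of this closure. Since
$y\notin U_\gamma$, the locally constant function $\varphi_j(e)$ vanishes
at $y$, and hence at all but finitely many points of $\ell$. Therefore
\[
\varphi_j(\delta_x)=\varphi_j(\delta_xe)=\delta_x\varphi_j(e)=0
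\]
for all but finitely many $x\in\ell$. Now apply Lemma~\ref{count}, with
$Z_i$ the set of $x\in D$ such that $\varphi_j(\delta_x)\ne0$ for some
$j$ with $i(j)=i$.
\end{proof}

The $P_\gamma$ will play the part of principal monomial ideals. Give
$A=k[z_1,\dots,z_n]$ its $\Z^n$-grading, set
$m_\gamma=\prod_{i\notin\gamma}z_i$ for $\gamma\subseteq\{1,\dots,n\}$,
and put
\[
I=(m_\gamma:\gamma\in\Delta)\subseteq A.
\]
Note that $m_\eta$ divides $m_\gamma$ exactly when $\gamma\subseteq\eta$,
so $m_\gamma\in I$ exactly when $\gamma\in\Delta$. The link of a face is
$\lk\gamma=\{\eta:\eta\cap\gamma=\emptyset,\ \eta\cup\gamma\in\Delta\}$.
We quote the dual form of Hochster's formula; see
\cite[Theorem 1.34 and Corollary 1.40]{MS}.

\begin{proposition}[Hochster]\label{hochster}
Let $0\to F_d\to\dots\to F_0\to I\to0$, with $F_d\ne0$, be the minimal
$\Z^n$-graded free resolution of $I$. Each element of a homogeneous basis
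of $F_q$ has the degree of $m_\gamma$ for some $\gamma\in\Delta$, and the
number having that degree is $\dim_k\widetilde H_{q-1}(\lk\gamma;k)$. In
particular,
\begin{equation}\label{formula}
d=\max\bigl\{q:\widetilde H_{q-1}(\lk\gamma;k)\ne0
\text{ for some }\gamma\in\Delta\bigr\}.
\end{equation}
\end{proposition}

\subsection{The proof of a negative answer to Wiegand's question.}

\begin{proposition}\label{transfer}
The projective dimension of $J$ over $R$ is the number $d$ of
\eqref{formula}.
\end{proposition}

\begin{proof}
Choose homogeneous bases $V_q$ of the $F_q$, and let $v\in V_q$ have the
degree of $m_{\gamma(v)}$. After scaling, each $v\in V_0$ maps to
$m_{\gamma(v)}\in I$. For $q\ge1$ the differential has the form
\[
v\longmapsto\sum_{w\in V_{q-1}}\lambda_{wv}\,
\frac{m_{\gamma(v)}}{m_{\gamma(w)}}\,w,\qquad\lambda_{wv}\in k,
\]
where, by homogeneity and minimality, $\lambda_{wv}=0$ unless
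$\gamma(v)\subsetneq\gamma(w)$. Put
$Q_q=\bigoplus_{v\in V_q}P_{\gamma(v)}$. The scalar matrices
$(\lambda_{wv})$, and the map $Q_0\to J$ which adds the components, are
the maps $\partial$ of a sequence
\begin{equation}\label{res}
0\longrightarrow Q_d\longrightarrow\cdots\longrightarrow Q_0
\longrightarrow J\longrightarrow0.
\end{equation}

We claim that \eqref{res} is exact. The values at a point $x$ of the
elements of $Q_q$ form a vector space with one coordinate for each
$v\in V_q$ such that $\tau(x)\subseteq\gamma(v)$, that is, such that
$m_{\gamma(v)}$ divides $m_{\tau(x)}$. The values at $x$ of the elements
of $J$ form $k$ if $m_{\tau(x)}\in I$, and $0$ otherwise. So evaluating
\eqref{res} at $x$ gives the homogeneous component of the resolution of
$I$ in the degree of $m_{\tau(x)}$, which is exact. In particular
\eqref{res} is a complex. Moreover, if $f$ is a cycle, then for each $x$
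there is a $g$ in the preceding term with $\partial g=f$ at $x$, and
hence near $x$. By compactness, $X$ has a finite partition into compact
open sets $W_j$, with elements $g_j$ such that $\partial g_j=f$ on $W_j$.
The function equal to $g_j$ on each $W_j$ is a preimage of $f$. This
proves the claim, and Lemma~\ref{proj} gives $\pd_RJ\le d$.

As $J\ne0$, we are done if $d=0$. Suppose $d\ge1$ and $\pd_RJ<d$. Then
the cokernel of $Q_d\to Q_{d-1}$ is projective, so this map has a left
inverse. Fix $v\in V_d$, and let
$\varphi_w:P_{\gamma(w)}\to P_{\gamma(v)}$, for $w\in V_{d-1}$, be the
corresponding components of the left inverse. Then
\[
\delta_x=\sum_{w:\ \gamma(v)\subsetneq\gamma(w)}
\lambda_{wv}\,\varphi_w(\delta_x)\qquad\text{for all }x\in D.
\]
By Lemma~\ref{kill} the right side is zero for some $x$, a contradiction.
\end{proof}

\begin{theorem}[The answer to Wiegand's question]\label{answer}
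There are a commutative von Neumann regular ring $R$ and a set $\cE$ of
idempotents of $R$ such that
\[
\pd_R(\cE R)=2\qquad\text{and}\qquad\pd_{\cB}(\cE\cB)=3.
\]
Here $\cB$ may be either the Boolean algebra of all idempotents of $R$ or
the subalgebra generated by $\cE\cup\{1\}$.
\end{theorem}

\begin{proof}
Take $n=6$, and let $\Delta$ be the triangulation of the real projective
plane with triangles
\[
123,\ 134,\ 145,\ 156,\ 126,\ 235,\ 245,\ 246,\ 346,\ 356.
\]
The link of a triangle is $\{\emptyset\}$, that of an edge is two points,
and that of a vertex is a pentagon. Over any field these contribute
$q=0$, $1$ and $2$ to \eqref{formula}. The link of $\emptyset$ is
$\Delta$ itself. Its reduced homology vanishes over $\F_3$, whereas
$\widetilde H_2(\Delta;\F_2)\ne0$. Thus $d=2$ for $k=\F_3$ and $d=3$ for
$k=\F_2$.

Let $R=C(X,\F_3)$, with $\cE$ as in Section~\ref{notation}.
Proposition~\ref{transfer} gives $\pd_R(\cE R)=2$. Let $J_2$ be the ideal
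$J$ formed with $k=\F_2$. The two choices of $\cB$ are $C(X,\F_2)$ and
$\F_2+J_2$, and in both $\cE\cB=J_2$. Proposition~\ref{transfer} applies
to each and gives $\pd_{\cB}(\cE\cB)=3$.
\end{proof}

In fact the difference can be arbitrarily large, and of either sign.

\begin{corollary}
For each prime $p$ and each $r\ge1$ there is a complex $\Delta$ for which
$\pd_{C(X,k)}J$ is $3r$ if $k$ has characteristic $p$, and $2r$
otherwise.
\end{corollary}

\begin{proof}
Attach a disc to a circle by the $p$-fold covering of its boundary, and
triangulate the result with a vertex inside the disc. That vertex has a
circle as its link, and the links of all nonempty faces have dimension at
most one. The whole complex has $\widetilde H_2\ne0$ in characteristic
$p$ and is acyclic otherwise. This settles $r=1$. In general take the
join of $r$ copies. Links in a join are joins of links, and
\[
\widetilde H_{q-1}(L*L';k)\cong\bigoplus_{s+t=q}
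\widetilde H_{s-1}(L;k)\otimes_k\widetilde H_{t-1}(L';k),
\]
so the number \eqref{formula} is additive under joins.
\end{proof}

\subsection{What fails and what survives.}

The argument of \cite{Osofsky} passes through a ring $\cS$, isomorphic to
the ring $C(Y,\Z)$ of locally constant integer valued functions on the
Stone space $Y$ of $\cB$. Proposition~3.5 there asserts that a pure
submodule $K$ of a projective $\cS$-module is projective whenever
$K\otimes_{\cS}R$ is projective over $R$. This can be refuted directly.

Let $Y$ be the one point compactification of an uncountable discrete set
$\Omega$, and let $R=\cS/2\cS$. Write $\Q=G/N$ with $G$ free abelian of
countable rank. In the free $\cS$-module $F=C(Y,G)$, put
\[
K=\{f\in F:f(\infty)\in N\}.
\]
The kernel of evaluation at $\infty$ on $\cS$ is generated by
idempotents, so $F/K\cong\Q$ is flat over $\cS$ and $K$ is pure. Since
multiplication by $2$ is bijective on $\Q$, the module $K/2K\cong F/2F$
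is free over $R$. Suppose $K$ were a summand of a free $\cS$-module. Its
countably generated submodule $C(Y,N)$ involves only countably many
coordinates. Every other coordinate map $K\to\cS$ factors through the
divisible group $K/C(Y,N)\cong\bigoplus_\Omega\Q$, and so is zero. Hence
$K$ is a summand of a countably generated module. But its quotient
$\bigoplus_\Omega\Q$, on which $\cS$ acts pointwise, is not countably
generated. So $K$ is not projective. Theorem~\ref{lift} does apply to the
additive group of $K$, but the basis it supplies need not respect the
action of $\cS$.

Projectivity does descend along faithfully flat maps, and this gives a
true form of the invariance statement.

\begin{proposition}
Let $R$ be a commutative algebra over a prime field $k$, let $\cB$ be a
Boolean algebra of idempotents of $R$ containing $\cE\cup\{1\}$, and let
$Y$ be its Stone space. Then
$\pd_R(\cE R)=\pd_{C(Y,k)}\bigl(\cE\,C(Y,k)\bigr)$. In particular,
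Wiegand's equality holds when $2R=0$.
\end{proposition}

\begin{proof}
The $k$-span $R_0$ of $\cB$ in $R$ is isomorphic to $C(Y,k)$. It is von
Neumann regular, so $R$ is flat over it. A proper ideal of $R_0$ is a
directed union of ideals $eR_0$ with $e=e^2\ne1$, and so generates a
proper ideal of $R$. Thus $R$ is faithfully flat over $R_0$. Tensoring a
projective resolution of $\cE R_0$ with $R$ gives one of $\cE R$, and
carries syzygies to syzygies. By the theorem of Raynaud and Gruson
(\cite{RG}, \cite[Tag 05A9]{Stacks}), a module over a commutative ring is
projective if and only if it becomes projective after a given faithfully
flat base change. Hence the two dimensions agree.
\end{proof}

For algebras over a field, then, the lattice of idempotents and the
characteristic together determine the projective dimension of $\cE R$.
Theorem~\ref{answer} shows that the lattice alone does not.

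\end{document}
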